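\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DASASM}{\mathrm{DASASM}}
\newcommand{\q}{\bar q}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\U}{\mathbf{u}}
\newcommand{\Ub}{\bar{\mathbf{u}}}
\newcommand{\T}{\mathsf{T}}

\title[A short proof for odd-order DASASMs]{A short proof of the enumeration of
odd-order diagonally and antidiagonally symmetric alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Behrend, Fischer and Konvalinka that there are
$\prod_{i=0}^n\frac{(3i)!}{(n+i)!}$ diagonally and antidiagonally symmetric alternating sign
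matrices of order $2n+1$, and that a proportion $n/(2n+1)$ of them have central entry~$-1$.
In the associated six-vertex model, we weight a central entry $-1$ by the reciprocal of the
parameter of the central column. The partition function is then essentially a polynomial of
degree $n$ in one variable. We compute it at $2n$ points by letting the central column act on
the two halves of the lattice, and this identifies it directly with a single Schur function.
The same $2n$ values give a single determinant for an arbitrary crossing parameter, from which
the known two-term formula for the unweighted partition function follows.
\end{abstract}
\maketitle

\section{Preliminaries}
\subsection{Introduction}\label{intro}
A square matrix with entries in $\{0,1,-1\}$ is an alternating sign matrix (ASM) if all partial
sums along its rows and columns are $0$ or $1$, and all complete row and column sums are~$1$.
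An ASM which is fixed by reflection in each of its two diagonals is called diagonally and
antidiagonally symmetric (a DASASM). Let $\DASASM(2n+1)$ be the set of DASASMs of order $2n+1$,
and let $\DASASM_\pm(2n+1)$ be the subset with central entry $\pm1$.
Behrend, Fischer and Konvalinka~\cite{BFK} proved that
\begin{equation}\label{main}
|\DASASM(2n+1)|=\prod_{i=0}^n\frac{(3i)!}{(n+i)!}\qquad\text{and}\qquad
\frac{|\DASASM_-(2n+1)|}{|\DASASM_+(2n+1)|}=\frac{n}{n+1},
\end{equation}
which had been conjectured by Robbins~\cite{Rob} and Stroganov~\cite{Str08}, respectively.
They deduced~\eqref{main} from two formulae for a six-vertex model partition function~$Z$,
the first a sum of two determinants and the second a sum of two Schur functions.
The purpose of this paper is to give a simpler proof of~\eqref{main} and of both formulae.

The simplification has two sources. First, let $Z_\pm$ be the contribution to $Z$ of the
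matrices with central entry $\pm1$, and let $v$ be the parameter of the central column.
Instead of $Z=Z_++Z_-$, we study
\[P=Z_++v^{-1}Z_-.\]
Unlike $Z$, this function is a monomial times a polynomial in $v^2$, and it is given by a
single term. Its value and derivative at $v=1$ yield the two parts of~\eqref{main}.
Second, the lattice is cut along the central column. At each of $2n$ values of $v$, that column
merely permutes the parameters of the two halves, after which one row disappears.
This gives a recursion (Proposition~\ref{rec}) at all of the interpolation points at once.
A column operation in an alternant then shows that a Schur function obeys the same recursion.

The only results used without proof are the correspondence between ASMs and square ice, and
Weyl's character and dimension formulae for Schur functions.

\subsection{Earlier proofs and related work}\label{earlier}
The proof in~\cite{BFK} establishes parity, degree and symmetry properties of $Z$ in its
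parameters, together with a recursion. It then verifies the two-determinant formula against
these properties, and converts each determinant to a Schur function using an identity of
Okada~\cite{Oka98}. Two variants are outlined there. One~\cite[Sec.~3.6]{BFK} interpolates in a
different parameter and, at $v=1$, replaces the recursion by three easier specializations.
The other~\cite[end of Sec.~3.7]{BFK} suggests checking the sum of two Schur functions against
the same lists of properties. The method was extended to other boundary weights by Ayyer,
Behrend and Fischer~\cite{ABF}. We are not aware of any other proof of~\eqref{main}.

The present proof of~\eqref{main} involves no determinantal formula for the partition function,
no identity of Okada's type, and no sums of two terms with cancelling poles. It also needs no
lemma on the symmetry, parity or degree of the partition function in the non-central
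parameters, no boundary unitarity equation, and only one specialization.

The following ingredients are taken from earlier work.
\begin{itemize}
\item The model and its weights are those of~\cite{BFK}. Theorems~\ref{SchurTh}
and~\ref{detTh} are equivalent to the formulae obtained there, and the right side
of~\eqref{det} occurs, with inverted variables, as an auxiliary expression
in~\cite[Sec.~3.5]{BFK}. What is new is its use as a partition function from the outset.
Proposition~\ref{rec} is a counterpart for $P$ of~\cite[Prop.~15]{BFK}, which treats the first
row for~$Z$. The final deductions in Corollaries~\ref{count} and~\ref{ratio} are close to
those of~\cite{BFK}.
\item Interpolation of six-vertex partition functions is due to Korepin~\cite{Kor} and
Izergin~\cite{Ize}, and its application to ASMs to Kuperberg~\cite{Kup96,Kup02}. The appearance
of Schur functions was discovered by Okada~\cite{Oka06} and Stroganov~\cite{Str06}.
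\item The proof of Proposition~\ref{exch} is the usual argument with the Yang--Baxter
equation~\cite{Bax} and the reflection equation~\cite{Che,Skl}; compare~\cite[Lem.~11]{Kup02}
and~\cite[Prop.~12]{BFK}. The factorization of a column at special values of its parameter is
familiar from the quantum inverse problem~\cite{KMT}.
\item Recursions of the type~\eqref{Schurrec} are known; see Di Francesco and
Zinn-Justin~\cite{DZ}, and Biane, Cantini and Sportiello~\cite[Sec.~3.4]{BCS}.
\end{itemize}

\subsection{Six-vertex model configurations}\label{configs}
Regard the positions of a $(2n+1)\times(2n+1)$ matrix as the vertices of a square grid, with
external edges attached on all four sides. Given an ASM, label each vertical edge $+1$ or $-1$
according to whether the sum of the entries above it in its column is $0$ or $1$. Label each
horizontal edge in the same way, using the entries to its left. Labels will be abbreviated to
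$+$ and $-$, and correspond in~\cite{BFK} to arrows pointing up or right, and down or left,
respectively. This is the standard bijection~\cite{EKLP} from ASMs to labellings in which the
top and left external edges are~$+$, the other external edges are~$-$, and the labels
$l,b,t,r$ to the left of, below, above and to the right of each vertex satisfy
\begin{equation}\label{ice}l+b=t+r.\end{equation}
The matrix entry at that vertex is $(t-b)/2$.

Let $\mathcal{T}_n$ be the part of the grid which lies above both diagonals, as in
Figure~\ref{fig}. It has left boundary vertices $(i,i)$, bulk vertices $(i,j)$ with
$i<j<2n+2-i$, and right boundary vertices $(i,2n+2-i)$, for $1\le i\le n$. It also has $2n+1$
top edges, and one bottom edge, which leads to the centre of the grid.
A \emph{configuration} is a labelling of the edges of $\mathcal{T}_n$ in which the top edges
are $+$ and~\eqref{ice} holds at each bulk vertex.

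An ASM is a DASASM if and only if its labels are preserved by reflection in the diagonal and
negated by reflection in the antidiagonal. Every configuration extends uniquely to a labelling
with these symmetries. The extension satisfies~\eqref{ice} everywhere, since $l=t$ and $b=r$ on
the diagonal, while $b=-l$ and $r=-t$ on the antidiagonal. Hence configurations are in
bijection with $\DASASM(2n+1)$. At the centre $b=-t$, so the central entry is the label of the
bottom edge.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.75]
\foreach \i in {1,2,3}{\draw (\i,0)--(\i,-\i)--(8-\i,-\i)--(8-\i,0);
\node[above] at (\i,0) {$u_{\i}$};\node[above] at (8-\i,0) {$u_{\i}$};}
\draw (4,0)--(4,-4);\node[above] at (4,0) {$v$};
\foreach \j in {1,...,7}{\fill (\j,-1) circle (2pt);}
\foreach \j in {2,...,6}{\fill (\j,-2) circle (2pt);}
\foreach \j in {3,4,5}{\fill (\j,-3) circle (2pt);}
\draw[dashed] (3.5,0)--(3.5,-4) (4.5,0)--(4.5,-4);
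\node at (2,-3.5) {$G$};\node at (6,-3.5) {$H$};
\begin{scope}[xshift=9cm]
\foreach \i in {1,3}{\draw (\i,0)--(\i,-\i)--(8-\i,-\i)--(8-\i,0);}
\draw[very thick] (2,0)--(2,-2)--(3.6,-2) to[out=0,in=-90] (4,-1.6)--(4,0);
\draw[very thick] (4,-4)--(4,-2.4) to[out=90,in=180] (4.4,-2)--(6,-2)--(6,0);
\foreach \j in {1,...,7}{\fill (\j,-1) circle (2pt);}
\foreach \j in {2,3,5,6}{\fill (\j,-2) circle (2pt);}
\foreach \j in {3,4,5}{\fill (\j,-3) circle (2pt);}
\end{scope}
\end{tikzpicture}
\caption{Left: $\mathcal{T}_3$, with its parameters and its two halves. Right: at $v=q^2/u_2$,
the vertex in row $2$ of the central column splits. The left half of that row can then be moved
to the top, and the right half to the bottom.}\label{fig}
\end{figure}

\subsection{Weights and the partition function}\label{weights}
Fix a nonzero complex number $q$ with $q^8\ne1$, and write
\[\bar x=x^{-1},\qquad\sigma(x)=x-\bar x,\qquad
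a(x)=\frac{\sigma(q^2x)}{\sigma(q^4)},\qquad k(x)=\frac{\sigma(qx)}{\sigma(q)}.\]
Let $\U=(u_1,\ldots,u_n)$ and $u_{n+1}=v$ be indeterminates, and let
$\Ub=(\ub_1,\ldots,\ub_n)$. Vertices are weighted as follows.
\begin{itemize}
\item The bulk vertex $(i,j)$ has parameter $w=u_i\,u_{\min(j,2n+2-j)}$. Its weight is $a(w)$
if $l=r=t=b$, is $a(\bar w)$ if $l=r\ne t=b$, and is $1$ if $t\ne b$.
\item The left boundary vertex in row $i$ has weight $k(u_i)$ if its two labels are equal, and
$1$ otherwise.
\item The right boundary vertex in row $i$ has weight $k(\ub_i)$ if its two labels differ, and
$1$ otherwise.
\end{itemize}
The weight of a configuration is the product of its vertex weights. Let $Z_\pm(\U;v)$ be the
total weight of the configurations with bottom label $\pm$, and define
\begin{equation}\label{Pdef}
Z(\U;v)=Z_+(\U;v)+Z_-(\U;v),\qquad P(\U;v)=Z_+(\U;v)+\vb\,Z_-(\U;v).
\end{equation}
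Thus $Z$ is the partition function of~\cite{BFK}, and $P=1$ for $n=0$. If $q=e^{i\pi/6}$, then
$a(1)=k(1)=1$, so that $Z_\pm(1,\ldots,1;1)=|\DASASM_\pm(2n+1)|$.

Reflecting a configuration in the central column, and negating the labels of its horizontal
edges, has the same effect on its weight as inverting all of the parameters. So does replacing
$q$ by $\q$, which turns $a(x)$ and $k(x)$ into $a(\bar x)$ and $k(\bar x)$. Therefore,
\begin{equation}\label{mirror}
Z_\pm(\U;v)=Z_\pm(\Ub;\vb)=Z_\pm(\U;v)\big|_{q\to\q}.
\end{equation}
In particular, $P(\Ub;\vb)=Z_+(\U;v)+v\,Z_-(\U;v)$, so $P$ determines $Z_+$ and $Z_-$, and
\begin{equation}\label{ZfromP}
Z(\U;v)=\frac{P(\U;v)}{1+\vb}+\frac{P(\Ub;\vb)}{1+v}.
\end{equation}

\subsection{Schur functions}\label{Schur}
Let $m_1,m_2,m_3,\ldots$ be the sequence $0,1,3,4,6,7,\ldots$, so that $m_{j+2}=m_j+3$ and
$m_{2n+1}=3n$. The Schur function of shape $(n,n-1,n-1,\ldots,1,1,0,0)$ in $2n+1$ variables
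will be denoted by~$s_n$. Weyl's formulae~\cite[Secs.~7.15 \&~7.21]{Sta} state that
\begin{equation}\label{Weyl}
s_n(z_1,\ldots,z_{2n+1})=\frac{\det_{1\le i,j\le2n+1}\bigl(z_i^{m_j}\bigr)}
{\prod_{i<j}(z_j-z_i)},\qquad
s_n(1,\ldots,1)=\prod_{1\le i<j\le2n+1}\frac{m_j-m_i}{j-i}.
\end{equation}
It follows that $s_n$ is a symmetric polynomial which is homogeneous of degree $n^2$ and has
degree $n$ in each variable.

If $\omega$ is a primitive cube root of unity and $n\ge1$, then
\begin{equation}\label{Schurrec}
s_n(\omega t,\omega^2t,z_3,\ldots,z_{2n+1})=
\prod_{i=3}^{2n+1}(z_i-t)\;s_{n-1}(z_3,\ldots,z_{2n+1}).
\end{equation}
To see this, set $z_1=\omega t$ and $z_2=\omega^2t$ in~\eqref{Weyl}, and subtract $t^3$ times
column $j-2$ from column~$j$, for $j=2n+1,\ldots,3$ in turn. The entries in these columns
become $(z_i^3-t^3)z_i^{m_{j-2}}$, which vanish for $i=1,2$. The determinant is therefore
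$(z_2-z_1)\prod_{i\ge3}(z_i^3-t^3)$ times the determinant for $s_{n-1}$. The denominator is
$(z_2-z_1)\prod_{i\ge3}(z_i-\omega t)(z_i-\omega^2t)$ times the denominator for $s_{n-1}$,
and~\eqref{Schurrec} follows.

\section{Main results}\label{results}
The two theorems of this section will be proved, independently of each other, in
Section~\ref{proofs}. Their corollaries are derived here.

\subsection{Results at $q=e^{i\pi/6}$}
\begin{theorem}\label{SchurTh}
If $q=e^{i\pi/6}$, then
\begin{equation}\label{PSchur}
P(\U;v)=3^{-n(n-1)/2}\,\vb^{\,n}\,s_n(u_1^2,\ub_1^2,\ldots,u_n^2,\ub_n^2,v^2).
\end{equation}
\end{theorem}
Note that substituting~\eqref{PSchur} into~\eqref{ZfromP} gives the expression for $Z$ as a sum
of two Schur functions in~\cite[Thm.~3]{BFK}.

\begin{corollary}\label{count}
For all $n\ge0$, $\;|\DASASM(2n+1)|=\prod_{i=0}^n\frac{(3i)!}{(n+i)!}$.
\end{corollary}
\begin{proof}
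Let $d_n=|\DASASM(2n+1)|$. Setting all parameters to $1$ in~\eqref{PSchur} gives
$d_n=3^{-n(n-1)/2}s_n(1,\ldots,1)$. In passing from $n-1$ to $n$ in the product~\eqref{Weyl},
the exponents $3n-2$ and $3n$ are added. The differences between $3n$ and the smaller exponents
are the integers in $[1,3n]$ congruent to $0$ or $2$ modulo~$3$. For $3n-2$, they are the
integers in $[1,3n-2]$ congruent to $0$ or $1$. The product of all these differences is
$(3n)!\;3^{n-1}(n-1)!$, and so
\[\frac{d_n}{d_{n-1}}=\frac{(3n)!\,(n-1)!}{(2n)!\,(2n-1)!}.\]
The stated product satisfies the same recursion, and both sides are $1$ for $n=0$.
\end{proof}

\begin{corollary}\label{ratio}
For all $n\ge0$, $\;|\DASASM_-(2n+1)|=\frac{n}{2n+1}\,|\DASASM(2n+1)|$. Hence the second
equation of~\eqref{main} holds.
\end{corollary}
\begin{proof}
Set $u_1=\cdots=u_n=1$ in~\eqref{PSchur}, and differentiate at $v=1$. By~\eqref{mirror},
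$Z_\pm(1,\ldots,1;v)$ is invariant under $v\to\vb$, so its derivative vanishes there. The left
side thus gives $-|\DASASM_-(2n+1)|$. By symmetry and Euler's identity, each partial derivative
of $s_n$ at $(1,\ldots,1)$ equals $\frac{n^2}{2n+1}s_n(1,\ldots,1)$. The right side thus gives
$\bigl(\frac{2n^2}{2n+1}-n\bigr)d_n=-\frac{n}{2n+1}\,d_n$.
\end{proof}

\subsection{Results for arbitrary $q$}
Let $\tau(x)=\sigma(q^2x)\,\sigma(q^2\bar x)=q^4+\q^4-x^2-\bar x^2$ and, recalling that
$u_{n+1}=v$, define
\begin{align*}
F(\U;v)&=\frac{\sigma(q^2)^n}{\sigma(q)^{2n}\,\sigma(q^4)^{n^2}}
\prod_{i=1}^n\frac{\sigma(u_i)\,\sigma(qu_i)\,\sigma(q\ub_i)\,\tau(u_iv)}{\sigma(u_i\vb)}
\prod_{1\le i<j\le n}\frac{\tau(u_iu_j)^2}{\sigma(u_i\ub_j)^2},\\
D(\U;v)&=\det_{1\le i,j\le n+1}\left(\begin{cases}
(q^2+\q^2+\ub_i^2+u_j^2)/\tau(u_iu_j),&i\le n\\
1/(\ub_j^2-1),&i=n+1\end{cases}\right).
\end{align*}

\begin{theorem}\label{detTh}
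For arbitrary $q$,
\begin{equation}\label{det}P(\U;v)=(\vb^2-1)\,F(\U;v)\,D(\U;v).\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Thm.~1]{BFK}}]
For arbitrary $q$,
\[Z(\U;v)=F(\U;v)\,\bigl((v-1)\,D(\Ub;\vb)+(\vb-1)\,D(\U;v)\bigr).\]
\end{corollary}
\begin{proof}
Substitute~\eqref{det} into~\eqref{ZfromP}, and use $F(\Ub;\vb)=F(\U;v)$.
\end{proof}

\section{Proofs}\label{proofs}
Sections~\ref{local}--\ref{spec} lead to a characterization of $P$. The right sides
of~\eqref{PSchur} and~\eqref{det} are checked against it in Sections~\ref{SchurPr}
and~\ref{detPr}.

\subsection{Local relations}\label{local}
Let $V$ be a vector space with basis $e_+,e_-$. The bulk weights, with rows indexed by $(t,r)$
and columns by $(l,b)$ in the order $++,+-,-+,--$, and the right boundary weights form the
symmetric matrices
\[R(w)=\begin{pmatrix}a(w)&0&0&0\\0&1&a(\bar w)&0\\0&a(\bar w)&1&0\\0&0&0&a(w)\end{pmatrix},
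\qquad K(u)=\begin{pmatrix}1&k(\ub)\\k(\ub)&1\end{pmatrix}.\]
On a tensor power of $V$, let $R_j$ denote $R$ acting on factors $j$ and $j+1$, and let $K_j$
denote $K$ acting on factor $j$. Identity matrices of any size are denoted by $I$.
Note that $R(q^2)=I$.

The Yang--Baxter and reflection equations state that, with $r=q^2\bar st$,
\begin{align}
\label{YBE}R_1(sw)\,R_2(tw)\,R_1(r)&=R_2(r)\,R_1(tw)\,R_2(sw),\\
\label{RE}K_2(s)\,R_1(st)\,K_2(t)\,R_1(r)&=R_1(r)\,K_2(t)\,R_1(st)\,K_2(s).
\end{align}
Both are well known. For completeness, they will be reduced to the identity
\begin{equation}\label{add}
\sigma(xyz)\,\sigma(z)+\sigma(x)\,\sigma(y)=\sigma(xz)\,\sigma(yz).
\end{equation}
Let $Q=q^4$, so that $a(q^2x)=\sigma(Qx)/\sigma(Q)$ and $a(\q^2\bar x)=-\sigma(x)/\sigma(Q)$.

The two sides of~\eqref{YBE} conserve the sum of the labels, commute with negation of all
labels, and agree on $e_+^{\otimes3}$. In the $3\times3$ block with a single label $-$, three
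entries agree identically. With $x=\q^2sw$ and $y=\bar st$, the other six agree by~\eqref{add}
for the triples $(x,y,Q)$, $(Q,x,y)$ and $(Q,y,x)$.

For~\eqref{RE}, let $\epsilon=\pm1$, and restrict to the plane with basis
$e_+\otimes e_++\epsilon\,e_-\otimes e_-$ and $e_+\otimes e_-+\epsilon\,e_-\otimes e_+$.
There, $R_1(w)$ has matrix $\operatorname{diag}(a(w),1+\epsilon\,a(\bar w))$ and $K_2(u)$ has
matrix $K(u)$, so~\eqref{RE} says that its left side is a symmetric $2\times2$ matrix. Now let
$x=\q s$ and $y=\q t$. By~\eqref{add} for $(Q,x,y)$ and $(Q,y,x)$, the two off-diagonal entries
are $-\sigma(xy)/(\sigma(q)\sigma(Q)^2)$ times
\[\bigl(\sigma(Qy)-\epsilon\,\sigma(x)\bigr)\bigl(\sigma(Q)-\epsilon\,\sigma(\bar xy)\bigr)
\qquad\text{and}\qquad\bigl(\sigma(Qx)-\epsilon\,\sigma(y)\bigr)\,\sigma(Q\bar xy).\]
These are equal, by~\eqref{add} for $(x,\bar xy,Q)$ and $(x,Q,\bar xy)$.

\subsection{The two halves of the triangle}\label{halves}
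Define a map from $V^{\otimes(n+1)}$ to $V^{\otimes n}$ by
\[C(\U;w)=(e_+^\T\otimes I)\,R_1(u_1w)\cdots R_n(u_nw).\]
Its entries are the total weights of a column of $n$ bulk vertices with top label~$+$. The
input consists of the $n$ left labels, read downwards, and the bottom label, and the output
consists of the $n$ right labels.

Let $H(\U)$ be the row vector whose entries are the total weights of the part of
$\mathcal{T}_n$ to the right of the central column, for given labels on the $n$ edges which
join it to that column. Let $G(\U)$ be the corresponding column vector for the part on the
left. Both are $1$ for $n=0$. With $\chi(v)=e_++\vb\,e_-$, the definitions give
\begin{align}
\label{PHG}P(\U;v)&=H(\U)\,C(\U;v)\,\bigl(G(\U)\otimes\chi(v)\bigr),\\
\label{Hrec}H(u_1,\ldots,u_n)&=H(u_1,\ldots,u_{n-1})\,C(u_1,\ldots,u_{n-1};u_n)\,K_n(u_n).
\end{align}
By the reflection used for~\eqref{mirror}, $G(\U)$ is obtained from $H(\Ub)^\T$ by negating all
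labels.

\begin{proposition}\label{exch}
Let $1\le i<n$, and let $\U^*$ be $\U$ with $u_i$ and $u_{i+1}$ interchanged. Then
\begin{align}
\label{exH}H(\U)\,R_i(q^2\ub_iu_{i+1})&=a(q^2\ub_iu_{i+1})\,H(\U^*),\\
\label{exG}R_i(q^2u_i\ub_{i+1})\,G(\U)&=a(q^2u_i\ub_{i+1})\,G(\U^*).
\end{align}
\end{proposition}
\begin{proof}
Since $R$ is symmetric and commutes with negation of all labels,~\eqref{exG} follows
from~\eqref{exH}. To prove~\eqref{exH}, let $s=u_i$, $t=u_{i+1}$ and $r=q^2\bar st$.

If $i<n-1$, then $R_i(r)$ commutes with $K_n(u_n)$ in~\eqref{Hrec}, and~\eqref{YBE} gives
\[C(\ldots,s,t,\ldots;u_n)\,R_i(r)=R_i(r)\,C(\ldots,t,s,\ldots;u_n).\]
Induction on $n$ therefore reduces the claim to the case $i=n-1$. In that case, two
applications of~\eqref{Hrec}, with commuting factors reordered, give
\begin{gather*}
H(\U)=H(u_1,\ldots,u_{n-2})\,B(s,t)\,K_n(s)\,R_{n-1}(st)\,K_n(t),\\
B(s,t)=(e_+^\T\otimes e_+^\T\otimes I)\,\bigl(R_2(u_1s)R_1(u_1t)\bigr)\cdots
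\bigl(R_{n-1}(u_{n-2}s)R_{n-2}(u_{n-2}t)\bigr).
\end{gather*}
Multiply on the right by $R_{n-1}(r)$. By~\eqref{RE}, this factor passes through
$K_n(s)R_{n-1}(st)K_n(t)$, interchanging $s$ and $t$. By the transpose of~\eqref{YBE}, it then
passes through each bracketed pair, interchanging $s$ and $t$ and having its index lowered
by~$1$. It arrives at $e_+^\T\otimes e_+^\T\otimes I$ as $R_1(r)$, and acts there as the
scalar $a(r)$.
\end{proof}

\subsection{Specialization and characterization of the partition function}\label{spec}
\begin{proposition}\label{rec}
Let $1\le i\le n$, let $u=u_i$, and let $\U'$ be $\U$ with $u_i$ removed. If $v=q^2\ub$, then
\begin{equation}\label{Prec}
P(\U;v)=\frac{u\,\sigma(qu)\,\sigma(v)}{q\,\sigma(q)^2}\,
\prod_{\substack{1\le j\le n\\j\ne i}}a(uu_j)\,a(vu_j)\;P(\U';u).
\end{equation}
\end{proposition}
\begin{proof}
Since $R_i(uv)=I$, the central column breaks into two pieces, as in Figure~\ref{fig}:
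\[C(\U;v)=\bigl(R_i(vu_{i+1})\cdots R_{n-1}(vu_n)\bigr)\,(e_+^\T\otimes I)\,
\bigl(R_1(vu_1)\cdots R_{i-1}(vu_{i-1})\bigr).\]
Substitute this into~\eqref{PHG}, and note that $vu_j=q^2\ub u_j$. By Proposition~\ref{exch},
the first bracket moves $u$ to the last position in $H$, and the last bracket moves $u$ to the
first position in $G$. Hence,
\[P(\U;v)=\prod_{j\ne i}a(vu_j)\;H(\U',u)\,
\Bigl(\bigl((e_+^\T\otimes I)\,G(u,\U')\bigr)\otimes\chi(v)\Bigr).\]
By~\eqref{ice}, a bulk vertex whose top and right labels are $+$ has all of its labels $+$.
Thus, if the first row of the left half ends in $+$, then every edge incident with that row
is~$+$, which gives
\[(e_+^\T\otimes I)\,G(u,\U')=k(u)\prod_{j\ne i}a(uu_j)\;G(\U').\]
Also, $H(\U',u)=H(\U')\,C(\U';u)\,K_n(u)$ by~\eqref{Hrec}, and $\vb=\q^2u$ gives
\begin{equation}\label{Kchi}
K(u)\,\chi(v)=\frac{1}{\sigma(q)}\begin{pmatrix}q-\q^3u^2\\q\ub-\q^3u\end{pmatrix}
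=\frac{u\,\sigma(v)}{q\,\sigma(q)}\,\chi(u).
\end{equation}
After these scalars are extracted, what remains is the expression~\eqref{PHG} for $P(\U';u)$.
\end{proof}

\begin{proposition}\label{char}
The functions $P(\U;v)$, for $n\ge0$, form the only family of rational functions $X(\U;v)$ with
the following properties.
\begin{enumerate}
\item[(i)] $X=1$ for $n=0$.
\item[(ii)] $v^nX(\U;v)$ is a polynomial in $v^2$ of degree at most $n$.
\item[(iii)] For each $i$, $X$ satisfies~\eqref{Prec} at $v=q^2\ub_i$. At $v=\q^2\ub_i$, it
satisfies~\eqref{Prec} with $q$ replaced by $\q$ throughout the prefactor.
\end{enumerate}
\end{proposition}
\begin{proof}
For $P$, property (i) is clear, and (iii) follows from Proposition~\ref{rec}
and~\eqref{mirror}. For~(ii), consider a configuration in which the label changes $m$ times
down the central column, so that the bottom label is $(-1)^m$. The $m$ vertices at which it
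changes have weight~$1$, and the other $n-m$ vertices of the column have weights which are
linear combinations of $v$ and~$\vb$. The contribution to $v^nP$ is therefore
$v^{2\lfloor m/2\rfloor}$ times a polynomial in $v^2$ of degree at most $n-m$.

Uniqueness follows by induction on $n$, since (iii) prescribes the polynomial in (ii) at the
$2n\ge n+1$ distinct points $v^2=q^{\pm4}\ub_i^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{SchurTh}}\label{SchurPr}
Let $X$ be the right side of~\eqref{PSchur}. Properties (i) and (ii) are immediate. Since $X$
does not involve $q$, both parts of (iii) will follow once~\eqref{Prec} has been checked for
every $q$ with $q^2+\q^2=1$. For such $q$, $\omega=q^4$ is a primitive cube root of unity,
$q^6=-1$, $\sigma(q)^2=-1$ and $\sigma(q^4)^2=-3$.

Let $u=u_i$, $v=q^2\ub$ and $t=\bar\omega\ub^2=-q^2\ub^2$. Then $\ub^2=\omega t$ and
$v^2=\omega^2t$, so~\eqref{Schurrec} gives
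\[X(\U;v)=\vb\,(u^2-t)\prod_{j\ne i}\frac{u\vb\,(u_j^2-t)(\ub_j^2-t)}{3}\;X(\U';u).\]
This is~\eqref{Prec}, because
\[\sigma(qu)\,\sigma(v)=-\q\,(u^2-t),\quad\;
\sigma(q^2uu_j)=q^2u\ub_j\,(u_j^2-t),\quad\;
\sigma(q^2vu_j)=-\q^4uu_j\,(\ub_j^2-t).\]
Hence $X=P$, by Proposition~\ref{char}. This completes the proof of Theorem~\ref{SchurTh}, and
so of~\eqref{main}.\qed

\subsection{Proof of Theorem~\ref{detTh}}\label{detPr}
Now let $X$ be the right side of~\eqref{det}. Property (i) is again immediate. Up to a factor
independent of $v$,
\[v^nX(\U;v)=\frac{(\vb^2-1)\prod_{i=1}^nv^2\,\tau(u_iv)\;D(\U;v)}{\prod_{i=1}^n(u_i^2-v^2)}.\]
Only the last column of the matrix in $D$ depends on $v$, and expansion along it shows that the
numerator is a polynomial in $v^2$ of degree at most $2n$. The numerator vanishes at
$v^2=u_i^2$, where two columns coincide, and (ii) follows.

The function $X$ is visibly symmetric in $u_1,\ldots,u_n$ and invariant under $q\to\q$. For
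(iii), it is therefore enough to consider $u=u_1$ and $v\to q^2\ub$. Then $\tau(uv)\to0$, and
the only singular entry of the matrix is in position $(1,n+1)$. The complementary minor is
$(-1)^{n-1}D(\U';u)$, so
\[\tau(uv)\,D(\U;v)\;\to\;-(q^2+\q^2)(1+q^2\ub^2)\,D(\U';u).\]
At $v=q^2\ub$, we have $\sigma(u\vb)=-\q u\,(1+q^2\ub^2)\,\sigma(q\ub)$ and
\[\tau(vu_j)\,\tau(uu_j)=\sigma(q^2vu_j)\,\sigma(q^2uu_j)\,\sigma(u_j\ub)\,\sigma(u_j\vb),\]
from which
\[\frac{F(\U;v)}{\tau(uv)}\;\to\;
-\frac{q\ub\,\sigma(u)\,\sigma(qu)}{\sigma(q)^2\,(q^2+\q^2)(1+q^2\ub^2)}
\prod_{j=2}^na(uu_j)\,a(vu_j)\;F(\U';u).\]
Multiplying these two limits, and using
$\vb^2-1=(\ub^2-1)\,\q^2u^2\sigma(v)/\sigma(u)$, gives~\eqref{Prec}. Hence $X=P$, by
Proposition~\ref{char}.\qed

\section{Discussion}
The only property of the bottom vector $\chi(v)$ which was needed for the recursion
is~\eqref{Kchi}: at $uv=q^2$, the boundary matrix takes $\chi(v)$ to a multiple of $\chi(u)$.
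The vector $e_++e_-$ has the same property, being an eigenvector of $K(u)$, and this underlies
the recursion for $Z$ in~\cite{BFK}. The advantage of $\chi(v)$ is that it also compensates for
the opposite parities of $Z_+$ and $Z_-$ in $v$.

This accounts for the two terms in the formulae of~\cite{BFK}. Equation~\eqref{ZfromP} is
simply the decomposition
\[e_++e_-=\frac{\chi(v)}{1+\vb}+\frac{\chi(\vb)}{1+v},\]
so that each term is, up to the factor shown, a partition function in its own right.

\end{document}
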